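# A short proof of the equivariant Mitchell–Priddy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite $p$-group $G$, Sankar identified the layers of the mod $p$ symmetric power filtration of $H\underline{\mathbb F}_p$ with Steinberg summands of equivariant classifying spaces. We give a short, direct proof, based on the poset of elementary abelian subgroups of the symmetric group. It involves no homology calculation and does not assume the nonequivariant theorem of Mitchell and Priddy.

## 1. Introduction

Fix a prime $p$ and a finite $p$-group $G$. As in [S1], all spectra are localized at $p$. For a based $G$-space $A$, let $\mathrm{Sp}^m_{\mathbb Z/p}(A)\subset \mathbb Z/p\otimes A$ be the space of sums of at most $m$ points. Write
$$SP^m=\mathrm{Sp}^m_{\mathbb Z/p}(\Sigma^{\infty G}S^0)$$
for the genuine $G$-spectrum $V\mapsto \mathrm{Sp}^m_{\mathbb Z/p}(S^V)$, and put $Q_m=SP^m/SP^{m-1}$.

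**Theorem A** ([S1, Theorem 1]). *For every $n\ge1$ there is an equivalence of genuine $G$-spectra*
$$SP^{p^n}/SP^{p^{n-1}}\simeq \Sigma^n\,\mathbf e_nB_G(\mathbb Z/p)^n_+ .$$

The Steinberg summand on the right is defined in §2.

**Previous work.** Mitchell and Priddy [MP] proved the case $G=1$ by a calculation in cohomology over the Steenrod algebra. The only proof I know for general $G$ is Sankar's, in the two papers [S1, S2]. It takes the Mitchell–Priddy theorem as input, treats $n=1$ separately, and decomposes the geometric fixed points of both sides. It then determines the products of the summands in homology, and finally proves that a certain operator built from Steinberg idempotents is invertible.

For the integral symmetric powers with $G=1$, Arone and Dwyer [AD] related the layers to Tits buildings by way of partition complexes. Arone, Dwyer and Lesh [ADL] gave a more conceptual treatment of that comparison.

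**What is new.** The contribution of this paper is the proof. It starts from one observation: a sum of $m$ non-basepoint terms shortens modulo $p$ exactly when its stabilizer in $\Sigma_m$ has order divisible by $p$. There are three steps.

1. The layer $Q_m$ is the suspension spectrum of a space $F(X)$. This is obtained from a representation sphere $X$ by collapsing the points with such stabilizers and dividing by $\Sigma_m$ (§3).
2. Attaching cells to $X$, indexed by chains of elementary abelian $p$-subgroups, gives a space $Y(X)$ whose *homotopy* orbits are $p$-locally $F(X)$ (§4).
3. Chains ending in an intransitive subgroup contribute nothing. The remaining chains form suspended Tits buildings (§5).

The argument treats all $G$ and $n$ at once, and the equivalence comes from two explicit maps of $G$-spaces. It uses no result of [S1], [S2], [MP], [AD] or [ADL]. It needs no products and no representation theory of $GL_n$. Its only inputs are the foundational facts recalled in §2.

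In §6, which is not needed for Theorem A, we also recover Sankar's splitting of $H\underline{\mathbb F}_p\wedge H\underline{\mathbb F}_p$.

**Sources of the ideas.** Lemma 1 is a mod $p$ version of the description of the integral layers by Lesh [L] and Schwede [Sch]. Its case $m=p$ is in [S1]. Studying singular sets through posets of $p$-subgroups goes back to Brown [Bn] and Quillen [Q], and such approximations are central to [AD, ADL]. The poset contraction in Proposition 3 is Quillen's. Lemma 2 combines a transfer argument in the style of Webb [W] with the Brauer quotient [Br].

## 2. Conventions

Equivariant CW complexes are called *complexes*. A group element that preserves a cell fixes it pointwise. All complexes are based, except universal spaces, classifying spaces and nerves, and $A/\emptyset$ means $A_+$. We use the following standard facts.

* An equivariant map of complexes that is an equivalence on all fixed point sets is an equivariant homotopy equivalence (Whitehead's theorem). Equivariant maps and homotopies can be made cellular. See [M, Chapter I].
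* Geometric fixed points detect equivalences of genuine $G$-spectra, and $\Phi^H\Sigma^\infty A\simeq\Sigma^\infty A^H$.
* Maps of posets $f\le g$ induce homotopic maps of nerves.

Call a map of $G$-complexes a *$p$-local equivalence* if it induces an isomorphism on $\tilde H_*((-)^H;\mathbb Z_{(p)})$ for all $H\le G$. By the second fact, such a map induces an equivalence of $p$-local genuine suspension spectra.

**Homotopy orbits.** Let $\Lambda$ be a finite group. A *graph subgroup* is a subgroup $\Gamma\le G\times\Lambda$ with $\Gamma\cap\Lambda=1$. It projects injectively to $G$.

The $(G\times\Lambda)$-complex $E_G\Lambda$ has contractible fixed points for graph subgroups and empty fixed points for all other subgroups. We use a model with finitely many cells in each dimension: the realization of the simplicial set $k\mapsto\Omega^{k+1}$, where $\Omega=\coprod_{\Gamma\text{ graph}}(G\times\Lambda)/\Gamma$. For a $(G\times\Lambda)$-complex $A$, define the $G$-complex
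$$A_{h\Lambda}=(A\wedge E_G\Lambda_+)/\Lambda .$$
This construction has two immediate properties.

**(H1)** A map that is an equivalence on the fixed points of all graph subgroups induces a $G$-homotopy equivalence on $(-)_{h\Lambda}$. This follows from Whitehead's theorem.

**(H2)** For $N\le\Lambda$ we have $(\Lambda_+\wedge_NA)_{h\Lambda}\simeq A_{hN}$, because $E_G\Lambda$ is also a model for $E_GN$.

**The Steinberg summand.** For $n\ge1$ put
$$\Delta=(\mathbb Z/p)^n,\qquad GL=GL_n(\mathbb F_p),\qquad N=\Delta\rtimes GL .$$
The space $B_G\Delta=E_GN/\Delta$ has an action of $G\times GL$. Let $T$ be the Tits building, that is, the nerve of the poset of proper nontrivial subgroups of $\Delta$. Let $T^\diamond$ be its unreduced suspension. The definition in [S1, §6] is
$$\mathbf e_nB_G\Delta_+=\Sigma^{1-n}\Sigma^\infty\,(T^\diamond\wedge B_G\Delta_+)_{hGL}.$$

For an elementary abelian $p$-group $E$, let $D(E)$ be the nerve of the poset of all subgroups of $E$, modulo the chains that omit $1$ or omit $E$. Put $D=D(\Delta)$. In this case the nerve is a cone and the collapsed subcomplex is $T^\diamond$, so $D\simeq\Sigma T^\diamond$ equivariantly. Since $E_GN\times E_GGL$ is a model for $E_GN$, the definition becomes
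$$\Sigma^n\mathbf e_nB_G\Delta_+\simeq\Sigma^\infty D_{hN}.\tag{1}$$

*Remark.* The choice of model for the $GL$-action on $B_G\Delta$ does not matter. Suppose we use $\mathcal E/\Delta$, where $\mathcal E$ is any $(G\times N)$-complex that restricts to a model for $E_G\Delta$. For a nontrivial $p$-subgroup $P\le GL$, the inequalities $E\ge E^P\le\Delta^P$ contract $T^P$. So a graph subgroup of $G\times N$ either lies in $G\times\Delta$ or has contractible fixed points on $D$. Hence the projections from $D\wedge(\mathcal E\times E_GGL\times E_GN)_+$ to $D\wedge(\mathcal E\times E_GGL)_+$ and to $D\wedge E_GN_+$ are equivariant equivalences, and (1) still holds.

## 3. The layers are suspension spectra

Fix $m\ge1$ and let $\Lambda=\Sigma_m$. Let $A$ be a $(G\times\Lambda)$-complex. Its *singular set* $A_{\rm sing}$ is the subcomplex consisting of the basepoint and the points whose stabilizer in $\Lambda$ has order divisible by $p$. Define the $G$-complex
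$$F(A)=(A/A_{\rm sing})/\Lambda .$$

Let $R\subset\mathbb R^m$ be the $\Lambda$-representation of vectors with sum zero. Let $\rho$ be the real regular representation of $G$, and let $U=\rho^{\oplus\infty}$. Put
$$X=S^{U\otimes R}=\bigcup_\ell\,(S^{\rho\otimes R})^{\wedge\ell}.$$
Choose an equivariant triangulation of $S^{\rho\otimes R}$ with $0$ and $\infty$ as vertices. Then $X$ is an increasing union of finite $(G\times\Lambda)$-complexes.

The inclusions $SP^{m-1}\subset SP^m$ are levelwise $G$-cofibrations. Indeed, if we model $S^V$ by a simplicial $G$-set, they are inclusions of simplicial subsets. So the quotients in this filtration are homotopy cofibres.

**Lemma 1.** $Q_m\simeq\Sigma^\infty F(X)$.

*Proof.* A sum $v_1+\dots+v_m$ lies in $\mathrm{Sp}^{m-1}_{\mathbb Z/p}(S^V)$ exactly when some $v_i$ is the basepoint or some $p$ of the $v_i$ coincide. Every other sum determines its unordered tuple.

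The stabilizer of a tuple with multiplicities $a_1,a_2,\dots$ is $\prod\Sigma_{a_j}$. Its order is divisible by $p$ exactly when some $a_j\ge p$. Therefore
$$Q_m(V)=F(S^{V\otimes\mathbb R^m})=S^V\wedge F(S^{V\otimes R}).$$
The second identification splits a tuple into its mean and its deviation from the mean.

The structure maps add the same vector to every $v_i$, which changes only the mean. So the inclusions $V\subset U$ define a map of spectra $Q_m\to\Sigma^\infty F(X)$. By compactness, $\pi_k^H$ of the target is the colimit of
$$[S^{k+V},\,S^V\wedge F(S^{V'\otimes R})]^H$$
over pairs of finite-dimensional subrepresentations $V,V'\subset U$. For the source it is the colimit over the cofinal set of pairs with $V=V'$. ∎

## 4. The space $F(A)$ as a homotopy orbit space

**Lemma 2.** *Let $f\colon A\to B$ be a cellular map of $(G\times\Lambda)$-complexes. Suppose that $f^P$ is an equivalence for every $p$-subgroup $P\le G\times\Lambda$. Then $F(f)^H$ is an $\mathbb F_p$-homology isomorphism for every $H\le G$.*

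*Proof.* Write $C_*$ for reduced cellular chains over $\mathbb F_p$, with the cells oriented equivariantly.

Let $P_0$ be a Sylow $p$-subgroup of $G\times\Lambda$. By Whitehead's theorem the mapping cone of $f$ is $P_0$-contractible, so its chain complex has a $P_0$-linear contraction $s$. The average
$$\frac1{[G\times\Lambda:P_0]}\sum_{g\in(G\times\Lambda)/P_0}gsg^{-1}$$
is a $(G\times\Lambda)$-linear contraction. Thus $C_*(f)$ is an equivariant chain homotopy equivalence.

Additive functors preserve chain homotopy equivalences. It therefore suffices to obtain $C_*(F(A)^H)$ from $C_*(A)$ by additive functors, naturally in $A$. We do this in two steps.

First, let $\nu=\sum_{\lambda\in\Lambda}\lambda$. For a cell $e$ with stabilizer $\Lambda_e$, the chain $\nu e$ is $|\Lambda_e|$ times the sum of the cells in its orbit. It vanishes exactly when $e$ is singular. So $\nu$ has the same kernel as the quotient map $C_*(A)\to C_*(F(A))$, and as complexes of $G$-modules
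$$C_*(F(A))\cong\nu\,C_*(A).$$

Second, for any $H$-complex $M$ the natural map
$$C_*(M^H)\longrightarrow C_*(M)^H\Big/\sum_{J<H}\operatorname{tr}_J^HC_*(M)^J$$
is an isomorphism, where $\operatorname{tr}^H_Jx=\sum_{h\in H/J}hx$. Indeed, the orbit sums of cells form a basis of $C_*(M)^H$. The orbit sum of a non-fixed cell is a transfer from its stabilizer. Conversely, a transfer from a proper subgroup $J$ has coefficient zero on each fixed cell, because $H$ is a $p$-group and so $p$ divides $[H:J]$. ∎

For $L\le\Lambda$, let $\mathcal A(L)$ be the poset of nontrivial elementary abelian $p$-subgroups of $L$, and put
$$K(L)=|\mathcal A(L)\cup\{1\}|\,\big/\,|\mathcal A(L)| .$$
Apart from the basepoint, $K(L)$ has one $k$-cell for each chain $1=E_0<\dots<E_k$ of elementary abelian $p$-subgroups of $L$. The group $\Lambda$ acts on $K(\Lambda)$ by conjugation, and $G$ acts trivially.

For a $(G\times\Lambda)$-complex $A$, define $Y(A)\subset A\wedge K(\Lambda)$ to be the union of the basepoint and the cells
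$$e\times(E_0<\dots<E_k)\qquad\text{such that $E_k$ fixes the cell $e$ of $A$.}$$
This is a $(G\times\Lambda)$-subcomplex. The cells with $k=0$ form a copy of $A$. Every other cell is singular, since it is fixed by the nontrivial abelian $p$-group $E_k$. Hence
$$F(Y(A))=F(A).$$

Now apply $F$ to the projection
$$\pi\colon Y(A)\wedge E_G\Lambda_+\longrightarrow Y(A).$$
The source is $\Lambda$-free away from the basepoint, so we obtain a $G$-map
$$\varphi\colon Y(A)_{h\Lambda}\longrightarrow F(A).$$

**Proposition 3.** *The map $\varphi$ is a $p$-local equivalence.*

*Proof.* Both sides commute with directed unions of subcomplexes, so we may assume that $A$ is finite. Then both sides have finitely many cells in each dimension, and it suffices to use $\mathbb F_p$-homology. By Lemma 2, we need only show that $\pi^P$ is an equivalence for each $p$-subgroup $P\le G\times\Lambda$.

If $P\cap\Lambda=1$, this holds because $(E_G\Lambda)^P$ is contractible.

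If $P\cap\Lambda\ne1$, the source of $\pi^P$ is a point, and we must show that $Y(A)^P$ is contractible. Filter it by the skeleta of $A$. The quotients are wedges of spaces $S^{\dim e}\wedge K(L)^P$, where $e$ is a $P$-fixed cell and $L=\Lambda_e$. The space $K(L)^P$ is the cone on $|\mathcal A(L)^P|$ modulo its base. So it suffices to contract the poset $\mathcal A(L)^P$.

The nontrivial normal subgroup $P\cap\Lambda$ of $P$ contains a subgroup $Z$ of order $p$ that is central in $P$. Since $P$ fixes $e$, we have $Z\le L$. For $E\in\mathcal A(L)^P$, the subgroup $E^P$ of elements commuting with $P$ is nontrivial, because $P$ and $E\neq1$ are $p$-groups. It commutes with $Z\le P$, so $E^PZ$ is elementary abelian. Thus
$$E\ \ge\ E^P\ \le\ E^PZ\ \ge\ Z$$
is a zigzag of order-preserving self-maps of $\mathcal A(L)^P$ from the identity to a constant. ∎

## 5. Only transitive subgroups contribute

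**Lemma 4.** *If $m=p^n$ with $n\geq 1$, then $Y(X)_{h\Lambda}$ is $G$-homotopy equivalent to $D_{hN}$. If $m$ is not a power of $p$, it is $G$-contractible.*

*Proof.* Let $Y'\subset Y(X)$ be the subcomplex of cells for which $E_k$ acts intransitively on $\{1,\dots,m\}$. We claim that $(Y')^\Gamma$ is contractible for every graph subgroup $\Gamma$.

Filter $(Y')^\Gamma$ by the length $k$ of the chain. The quotients are wedges, over $\Gamma$-invariant chains, of the spaces
$$S^k\wedge(X^{E_k})^\Gamma=S^k\wedge S^{(U\otimes R^{E_k})^\Gamma}.$$
Since $E_k$ is intransitive, $R^{E_k}\ne0$. Since $\Gamma$ embeds in $G$, the representation $U$ is an infinite sum of copies of $\mathbb R[\Gamma]$. Each copy contributes $(\mathbb R[\Gamma]\otimes R^{E_k})^\Gamma\cong R^{E_k}$ to the fixed subspace. So these spheres are infinite-dimensional, hence contractible. This proves the claim, and (H1) gives
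$$Y(X)_{h\Lambda}\simeq(Y(X)/Y')_{h\Lambda}.$$

A transitive abelian subgroup $E\le\Lambda$ acts freely, so it has order $m$ and its proper subgroups are intransitive. Also $R^E=0$, so $X^E=S^0$. Therefore
$$Y(X)/Y'=\bigvee_ED(E),$$
where $E$ runs over the transitive elementary abelian $p$-subgroups of $\Lambda$.

If $m$ is not a power of $p$, there are no such subgroups. If $m=p^n$, they are the conjugates of $\Delta$ acting on itself by translation. The normalizer of $\Delta$ is the affine group $N$. So $Y(X)/Y'=\Lambda_+\wedge_ND$, and (H2) finishes the proof. ∎

**Proof of Theorem A.** By Lemma 1 and Proposition 3, $Q_m\simeq\Sigma^\infty Y(X)_{h\Lambda}$ for every $m$. By Lemma 4, $Q_m$ is trivial for $p^{n-1}<m<p^n$. Taking $m=p^n$, and using Lemma 4 and (1), we get
$$SP^{p^n}/SP^{p^{n-1}}\xrightarrow{\ \simeq\ }Q_{p^n}\xrightarrow{\ \simeq\ }\Sigma^\infty F(X)\xleftarrow{\ \simeq\ }\Sigma^\infty Y(X)_{h\Lambda}\xrightarrow{\ \simeq\ }\Sigma^\infty D_{hN}\simeq\Sigma^n\mathbf e_nB_G(\mathbb Z/p)^n_+ .\qquad∎$$

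## 6. Complement: the splitting theorem

The second theorem of [S1] is deduced there from the particular form of the equivalence, which is built from products. We show that it also follows from our construction.

This section uses three further standard results.

* The space $D$ is homotopy equivalent to a wedge of $n$-spheres. The Steinberg module $\mathrm{St}=\tilde H_n(D;\mathbb Z_{(p)})$ is projective over $\mathbb Z_{(p)}[GL]$. It is generated by the *apartment* $a\colon S^n\to D$, the cube of coordinate subgroups modulo its boundary [So, St].
* In genuine equivariant spectra for a finite group, induction agrees with coinduction (the Wirthmüller isomorphism). Also, $(-)_{hN}$ extends to a functor from genuine $(G\times N)$-spectra to genuine $G$-spectra. This functor inverts maps that are equivalences on restriction to every graph subgroup [LMS, Chapter II].
* The spectrum $SP^\infty$ is the ring spectrum $\mathbf H=H\underline{\mathbb F}_p$, with unit $SP^1\to SP^\infty$ [dS].

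**Proposition 5.** *The map $\mu\colon Q_p^{\wedge n}\to Q_{p^n}$ given by multiplying formal sums has a section in the homotopy category.*

*Proof.* Let $X_p$ be the sphere of §3 for $m=p$. Let $X$ be the sphere for $m=p^n$, formed with the universe $U^n$ and with coordinates indexed by $\Delta$. Multiplication sends $p$-tuples $v^1,\dots,v^n$ to the tuple $(v^1_{i_1},\dots,v^n_{i_n})_{i\in\Delta}$. This respects means and deviations, and defines a map $\iota\colon X_p^{\wedge n}\to X$. Under Lemma 1, $\mu$ is the suspension spectrum of the induced map $F(X_p)^{\wedge n}\to F(X)$.

Let $W\subset Y(X_p)$ be the subcomplex given by the chains $(1)$ and $(1<\mathbb Z/p)$, so that $W/X_p=S^1$. The map $\iota$ and the direct product of subgroups define the middle arrow in a commutative $(G\times\Delta)$-equivariant diagram
$$\begin{array}{ccccc}
(X_p/(X_p)_{\rm sing})^{\wedge n}&\longleftarrow&W^{\wedge n}&\longrightarrow&S^n\\
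\downarrow&&\downarrow&&\ \downarrow{\scriptstyle a}\\
X/X_{\rm sing}&\longleftarrow&Y(X)&\longrightarrow&\Lambda_+\wedge_ND .
\end{array}$$
The horizontal arrows are collapse maps. As in Lemma 4, graph subgroups have contractible fixed points on $X_p$. So (H1) applies to the upper right arrow.

Pass to orbits in the left column and to homotopy orbits in the other two. We find that the map
$$\alpha\colon\Sigma^\infty(S^n)_{h\Delta}\to\Sigma^\infty D_{hN}\simeq Q_{p^n}$$
induced by $a$ factors through $\mu$. It therefore suffices to find a section of $\alpha$.

By (H2), $\alpha=\Sigma^\infty\bar a_{hN}$, where $\bar a\colon GL_+\wedge S^n\to D$ is the equivariant extension of $a$. On homology, $\bar a$ is a surjection onto the projective module $\mathrm{St}$, so it has an equivariant section there.

By the Wirthmüller isomorphism, stable $GL$-maps $D\to GL_+\wedge S^n$ correspond to nonequivariant stable maps $D\to S^n$. They are therefore classified by their effect on homology, in
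$$\operatorname{Hom}(\mathrm{St},\mathbb Z_{(p)})\cong\operatorname{Hom}_{GL}(\mathrm{St},\mathbb Z_{(p)}[GL]).$$
So there is a stable $GL$-map $s$ such that $\bar as$ is an underlying equivalence.

By the remark in §2, $D^P$ is contractible for every nontrivial $p$-subgroup $P\le GL$. Hence $\bar as$ is an equivalence on restriction to every $p$-subgroup of $GL$. Graph subgroups of $G\times N$ are $p$-groups, so $\alpha\circ s_{hN}$ is an equivalence. ∎

**Theorem B** ([S1, Theorem 2]). *The filtration $\{SP^{p^n}\}$ splits after smashing with $\mathbf H$. In particular, there is an equivalence of $\mathbf H$-modules*
$$\mathbf H\wedge\mathbf H\simeq\bigvee_{n\ge0}\mathbf H\wedge\Sigma^n\mathbf e_nB_G(\mathbb Z/p)^n_+ ,$$
*where the summand for $n=0$ is $\mathbf H$.*

*Proof.* We argue as in [S1, §7]. The composite $\mathbf H\wedge SP^p\to\mathbf H\wedge\mathbf H\to\mathbf H$ is a retraction onto $\mathbf H\wedge SP^1$. Since $SP^p/SP^1\simeq Q_p$, the module map $\mathbf H\wedge SP^p\to\mathbf H\wedge Q_p$ has a section.

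Applying this one factor at a time, and then Proposition 5, gives a module section of
$$\mathbf H\wedge(SP^p)^{\wedge n}\to\mathbf H\wedge Q_p^{\wedge n}\to\mathbf H\wedge Q_{p^n}.$$
This composite factors through $\mathbf H\wedge SP^{p^n}\to\mathbf H\wedge Q_{p^n}$, which therefore also has a section. Thus
$$\mathbf H\wedge SP^{p^n}\simeq(\mathbf H\wedge SP^{p^{n-1}})\vee(\mathbf H\wedge Q_{p^n}),$$
compatibly with the inclusion of the first summand. Pass to the colimit and apply Theorem A. ∎
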